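\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
{\Large\bf Stability of TeV Scale Lovelock Black Holes\\ and Their Collider Production Threshold}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Lovelock terms have been proposed as a source of cold, stable black hole remnants and of a smooth production threshold in models with large extra dimensions. We determine exactly which static, asymptotically flat Lovelock black holes are mode stable, for any dimension and any couplings. A duality transformation of the scalar-type perturbation problem shows that the number of growing modes never decreases with the multipole number $\ell$. It also shows that the large-$\ell$ stability conditions, previously known only to be necessary, are sufficient. We further prove that a black hole with positive heat capacity or zero temperature is unstable in every multipole, beginning with the quadrupole. For non-negative couplings the minimum mass of a stable black hole is fixed by a root of an explicit polynomial. In odd dimensions it is always more than twice the mass at which a horizon first appears, and for four benchmark points used in collider studies it is about 27 to 68 times larger.
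\end{abstract}

\section{Introduction}

In the scenario of Arkani-Hamed, Dimopoulos and Dvali (ADD) \cite{ADD}, gravity spreads into $n$ compact dimensions of volume $V_n$. Its fundamental scale $M_*$, fixed by
\begin{equation}
\overline M_{Pl}^2=V_nM_*^{n+2},
\end{equation}
can then lie in the TeV range, and sufficiently energetic collisions may produce black holes (BH) \cite{DLGT}. Such BH are small enough to feel higher-curvature corrections to the Einstein-Hilbert (EH) action. The corrections that keep the field equations of second order are the Lovelock invariants \cite{Lovelock}.

Rizzo \cite{Rizzo} studied their effect on collider BH. For odd $n$, the highest allowed invariant prevents a horizon from forming below a mass $m_c$. A BH slightly heavier than $m_c$ has positive heat capacity, cools as it radiates, and never finishes evaporating. This led to the proposal of classically stable remnants and to a toy model in which the production cross section rises continuously from zero at $m_c$. Stability in that analysis refers to Hawking emission. For the picture to hold, the BH must also withstand small gravitational perturbations.

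Much is known about when it does not. Instabilities of light Gauss-Bonnet BH were found in five and six dimensions \cite{DG}. Takahashi and Soda \cite{TS} derived master equations for general Lovelock theories and obtained conditions for instability at large multipole number $\ell$, which sufficiently light BH generically meet; see also \cite{CE}. These instabilities reflect a loss of hyperbolicity \cite{RTW}, and their domain has been mapped numerically \cite{KZ17}. Most recently, Gannouji, Riffo Vald\'es, Rozas-Rojas and Tapia P\'erez \cite{GRRT} showed that hyperbolicity is lost outside every BH with positive heat capacity, a turning point of the temperature, a ghost region or an extremal horizon.

These general results concern the limit $\ell\to\infty$, and they leave two questions open. The first is whether a BH that passes the large-$\ell$ tests is stable. Refs.~\cite{TS,KZ17} both stress that this does not follow from their analyses, and with a positive cosmological constant it is false \cite{CKZ}. The difficulty lies in the scalar-type perturbations. To our knowledge their stability has been proved only in special cases, such as Einstein gravity \cite{IK} and a family of charged six-dimensional anti-de Sitter BH \cite{Alipour}. For asymptotically flat Gauss-Bonnet BH there is numerical evidence \cite{KZ08}. The second question is whether the cooling BH fail only at very short angular wavelengths, where one might distrust the action anyway.

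Here we answer both questions, for any $n\ge1$ and for couplings of any order and sign. We show that ($i$) the number of growing scalar-type modes is a non-decreasing function of $\ell$; ($ii$) the large-$\ell$ conditions are necessary \emph{and sufficient} for mode stability; and ($iii$) a BH with positive heat capacity or zero temperature is unstable for \emph{every} $\ell\ge2$. Together these results give the exact mass threshold for stable BH.

Section 2 collects the background solutions and the perturbation equations. Section 3 proves ($i$)--($iii$) and bounds the growth rate of the instability near $m_c$. Section 4 obtains the threshold and applies it to the parameter choices of Ref.~\cite{Rizzo}. Section 5 summarizes the results and their limits.

\section{Formalism}

We work in $D=4+n$ dimensions, set $M_*=1$, and use the action of Ref.~\cite{Rizzo},
\begin{equation}
S=\frac12\int d^{4+n}x\,\sqrt{-g}\,\big[R+\alpha{\cal L}_2+\beta{\cal L}_3+\gamma{\cal L}_4+\dots\big],
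\end{equation}
where ${\cal L}_k$ is the Lovelock invariant of order $k\le(n+3)/2$. As there, we neglect the brane tension and the finite size of the extra dimensions. The static, asymptotically flat solution of mass $m>0$ is \cite{BH}
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega_{n+2}^2,\qquad f=1-r^2\psi(r),
\end{equation}
where $\psi$ vanishes at infinity and solves
\begin{equation}\label{W}
W(\psi)\equiv\sum_{k\ge1}a_k\psi^k=\frac{m}{c\,r^{n+3}},\qquad
c=\frac{(n+2)\pi^{(n+3)/2}}{\Gamma\big(\frac{n+3}{2}\big)} .
\end{equation}
Here $a_1=1$, and $a_k$ is the coefficient of ${\cal L}_k$ multiplied by $(n+1)!/(n+3-2k)!$. The horizon radius $x$ is the largest zero of $f$, so that $m=c\,x^{n+3}W(x^{-2})$. By a BH we mean a solution that is regular for $r\ge x$, which requires $W_\psi>0$ for $0\le\psi\le x^{-2}$. Subscripts $\psi$ denote derivatives with respect to $\psi$, and primes denote derivatives with respect to $r$.

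The analysis is simplest in terms of the positive function
\begin{equation}\label{G}
G=-r^3\psi'=2-2f+rf'=r^2F(\psi),\qquad F=(n+3)\frac{W}{W_\psi},
\end{equation}
which falls off as $r^{-n-1}$. Its reciprocal $H=1/G$ is a constant multiple of $r^{n+1}W_\psi$, the function called $T(r)$ in Ref.~\cite{TS}. Differentiating Eq.~(\ref{G}) gives
\begin{equation}\label{Gp}
\Big(\frac{f'}{r}\Big)'=\frac{G'}{r^2},\qquad G''=rf''',\qquad \frac{rG'}{G}=2-F_\psi .
\end{equation}

The temperature is given by $4\pi T=f'(x)=xF(x^{-2})-2/x$. Along the family of BH at fixed couplings we therefore have $4\pi x^2\,dT/dx=G+2-2F_\psi$. Using Eq.~(\ref{Gp}) and $G(x)=2+xf'(x)$, and differentiating $m(x)$ as well, we find
\begin{equation}\label{dT}
4\pi xG\,\frac{dT}{dx}=f'G+2G',\qquad \frac{dm}{dx}=4\pi c\,x^{n+1}W_\psi\,T,
\end{equation}
with all functions evaluated at the horizon. For $T>0$ the heat capacity $C=dm/dT$ has the sign of $dT/dx$.

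Gravitational perturbations are of tensor, vector or scalar type. The radiative multipoles have $\ell\ge2$. For these we define
\begin{equation}\label{AB}
L=\frac{\ell(\ell+n+1)}{n+2}>1,\qquad A=2(L-1)+G=2(L-f)+rf',\qquad B=\frac1A .
\end{equation}
The one result on perturbations that we take from the literature is the set of master equations of Ref.~\cite{TS}, collected in Eq.~(3.3) of Ref.~\cite{KZ17}. Wherever $G'<0$, each multipole of each type obeys
\begin{equation}\label{master}
-\partial_t^2\Psi=-\partial_{r_*}^2\Psi+V\Psi,\qquad V=U+\frac1w\frac{d^2w}{dr_*^2},\qquad dr_*=\frac{dr}{f},
\end{equation}
where, in our notation,
\begin{align}
\text{tensor:}\quad& w=r\sqrt{H'},& U&=\frac{\ell(\ell+n+1)}{n}\,\frac{fH''}{rH'},\nonumber\\
\text{vector:}\quad& w=\frac{1}{r\sqrt{H'}},& U&=\frac{(\ell-1)(\ell+n+2)}{n+1}\,\frac{fH'}{rH},\label{pots}\\
\text{scalar:}\quad& w=r\sqrt{B'},& U&=-L\,\frac{fB''}{rB'} .\nonumber
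\end{align}
(The $n$ of those papers is our $n+2$, and the function $P$ of Ref.~\cite{KZ17} is a constant multiple of $1/\sqrt{B'}$.) For $\Psi=w\phi$ of compact support, the potential energy is
\begin{equation}\label{energy}
\int\big[(\partial_{r_*}\Psi)^2+V\Psi^2\big]dr_*=\int w^2\Big[f\phi'^2+\frac Uf\phi^2\Big]dr .
\end{equation}

We call a BH \emph{ghost-free} if $G'<0$ for all $r\ge x$, and we then put $r_0=x$. In this case $V$ is bounded and tends to zero as $r_*\to\pm\infty$. The exponentially growing modes correspond to the negative eigenvalues of $-\partial_{r_*}^2+V$. By the min-max principle their number is the \emph{index} of the form (\ref{energy}), that is, the largest dimension of a space of smooth, compactly supported functions on which it is negative definite. A BH is \emph{stable} if it is ghost-free and has no growing mode of any type with $\ell\ge2$.

If the BH is not ghost-free, we let $r_0$ be the largest zero of $G'$. The kinetic terms degenerate there \cite{TS}, but Eq.~(\ref{master}) still holds for $r>r_0$. We call a multipole unstable if the energy (\ref{energy}) is negative for some function supported in $r>r_0$. There is then exponential growth for every self-adjoint boundary condition at $r_0$.

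In both cases Eq.~(\ref{Gp}) shows that $f'/r$ decreases to zero on $r>r_0$. Hence
\begin{equation}\label{fp}
f'>0\qquad\text{for } r\ge r_0 .
\end{equation}
In particular, a ghost-free BH has $T>0$.

\section{Analysis}

The tensor and vector cases were settled in Ref.~\cite{TS} and can be read off from Eq.~(\ref{pots}). For a ghost-free BH the vector energy is positive. The tensor energy is positive if $H''\ge0$ everywhere, and otherwise it can be made negative by taking $\ell$ large. The scalar energy is
\begin{equation}\label{E}
E[\phi]=\int_{r_0}^\infty\big[P\phi'^2-LrB''\phi^2\big]dr,\qquad P=r^2fB' .
\end{equation}
Here $\ell$ enters nonlinearly through $B$, and $B''$ can change sign even in Einstein gravity. Our strategy is to replace $E$ by a simpler form with the same index.

We first note that $E$ may be tested on any $\phi$ that is smooth on $[r_0,\infty)$ with $\phi$ and $r\phi'$ bounded. Since $P=O(r^{-n})$ and $rB''=O(r^{-n-2})$, cutting $\phi$ off between $r=\rho$ and $2\rho$ changes $E$ by $O(\rho^{-n-1})$. At the inner end either $f$ or $B'$ vanishes, so $P=O(r-r_0)$. A cutoff that is a smooth function of $\ln(r-r_0)/\ln\epsilon$, rising from 0 to 1 on $\epsilon^2<r-r_0<\epsilon$, then changes $E$ by $O(1/|\ln\epsilon|)$. These cutoffs act linearly, so in the limit they preserve negative definiteness on any finite-dimensional space.

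Now let the BH be ghost-free, and define
\begin{equation}
{\cal D}=\frac{d}{dr}+\frac{L}{rf},\qquad {\cal D}^\dagger=-\frac{d}{dr}+\frac{L}{rf},\qquad Y=\frac{L(L-f)B'}{f}.
\end{equation}
Both $P$ and $Y$ are positive outside the horizon, because $0<f<1<L$ and $B'>0$. One integration by parts puts $E$ in the first of the two forms
\begin{equation}
E[\phi]=\int\big[P({\cal D}\phi)^2-Y\phi^2\big]dr,\qquad
\widetilde E[Z]=\int\Big[\frac{({\cal D}^\dagger Z)^2}{Y}-\frac{Z^2}{P}\Big]dr ,
\end{equation}
and the second defines its dual. The two have the same index. This is a version of the familiar principle that exchanging the factors of an operator preserves its non-zero spectrum \cite{Deift}. Since the endpoints matter, we prove it directly.

Given a compactly supported $\phi$, let $Z$ be the solution of ${\cal D}^\dagger Z=Y\phi$ that vanishes at large $r$. Then $\int Z\,{\cal D}\phi\,dr=\int Y\phi^2dr$, and so
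\begin{equation}\label{dual1}
E[\phi]-\widetilde E[Z]=\int\frac{(P\,{\cal D}\phi-Z)^2}{P}\,dr\ge0 .
\end{equation}
Near the horizon $Z$ is a multiple of $\exp\int L\,dr/(rf)\sim(r-x)^\nu$, with $\nu=L/[xf'(x)]>0$. Cutting it off at $r-x\sim\epsilon$ changes $\widetilde E$ by only $O(\epsilon^{2\nu})$.

Conversely, given a compactly supported $Z$, let $\phi$ be the solution of $P\,{\cal D}\phi=Z$ that vanishes near the horizon. It decays as $r^{-L}$ and is therefore an allowed test function. Now $\int\phi\,{\cal D}^\dagger Z\,dr=\int Z^2dr/P$, and so
\begin{equation}\label{dual2}
\widetilde E[Z]-E[\phi]=\int\frac{({\cal D}^\dagger Z-Y\phi)^2}{Y}\,dr\ge0 .
\end{equation}
Both maps are linear and injective. By Eqs.~(\ref{dual1}) and (\ref{dual2}), each carries a space on which one form is negative definite to a space on which the other is. The indices are therefore equal.

The dual form simplifies under the substitution $Z=f'By$, which is invertible by Eq.~(\ref{fp}). Put
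\begin{equation}
g=-G',\qquad h=L-f,\qquad \eta=1+\frac{2fg}{f'A},
\end{equation}
so that $A=2h+rf'$, $A'=-g$ and $rf''=f'-g$. These relations give
\begin{equation}
{\cal D}^\dagger Z=-\frac{f'}{A}\Big(y'-\frac{h\eta}{rf}\,y\Big),
\end{equation}
and hence
\begin{equation}
L\widetilde E=\int\frac{f'^2}{g}\Big[\frac fh\,y'^2-\frac{2\eta}{r}\,yy'+\frac{h\eta^2-L}{r^2f}\,y^2\Big]dr .
\end{equation}
After the middle term is integrated by parts, the coefficient of $y^2$ is the sum of the three expressions
\begin{align}
\Big(\frac{f'^2}{rg}\Big)'&=\frac{f'^2}{r^2g}-\frac{2f'}{r^2}+\frac{f'^2G''}{rg^2},\nonumber\\
\Big(\frac{2ff'}{rA}\Big)'&=\frac{2f'^2}{rA}-\frac{4fgh}{r^2A^2},\\
\frac{f'^2(h\eta^2-L)}{r^2fg}&=-\frac{f'^2}{r^2g}+\frac{4hf'}{r^2A}+\frac{4fgh}{r^2A^2}.\nonumber
\end{align}
Two pairs of terms cancel at once. Three more combine into $2f'(rf'+2h-A)/(r^2A)=0$, and only the term containing $G''$ remains. We conclude that \emph{the number $N_\ell$ of growing scalar-type radial modes of a ghost-free BH is the index of}
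\begin{equation}\label{Q}
\boxed{\;Q_\ell[y]=\int_x^\infty\frac{f'^2}{|G'|}\left[\frac{f}{L-f}\,y'^2+\frac{G''}{r|G'|}\,y^2\right]dr\;}
\end{equation}
No expansion in $1/\ell$ or in the couplings has been made.

The multipole number now appears only in the positive factor $1/(L-f)$, which decreases with $\ell$. This proves ($i$):
\begin{equation}
N_2\le N_3\le N_4\le\dots
\end{equation}
If $G''\ge0$ everywhere, $Q_\ell$ is non-negative and every $N_\ell$ vanishes. If $G''<0$ on some interval, a function supported there makes $Q_\ell$ negative at large $\ell$, which is the instability of Ref.~\cite{TS}. Moreover, $G''\ge0$ by itself makes the BH ghost-free, since $G'$ is then non-decreasing and is negative at large $r$ (compare \cite{GRRT}). Including the tensor and vector modes, we obtain ($ii$): \emph{a BH is stable if and only if}
\begin{equation}\label{crit}
G''\ge0\quad\text{and}\quad(1/G)''\ge0\qquad\text{for all } r>x .
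\end{equation}
By Eq.~(\ref{Gp}), the scalar condition is simply $f'''\ge0$. There is no conflict with the de Sitter instability of Ref.~\cite{CKZ}: in that case $f'$ vanishes between the two horizons, and the substitution $Z=f'By$ breaks down.

As a first application, suppose that $\alpha>0$ is the only coupling. Let $z=\frac12(n+3)(1-W_\psi^{-2})$, which lies between 0 and $(n+3)/2$. Then $q\equiv-rG'/G=n+1-z$ and $rq'=z(n+3-2z)>0$, so that
\begin{equation}
\frac{r^2G''}{G}=q^2+q-rq'=3\Big(z-\frac{n+2}{2}\Big)^2+\frac{n^2-4}{4},\qquad
\frac{r^2H''}{H}=q^2-q+rq' .
\end{equation}
The first expression is non-negative for $n\ge2$. The second is positive for $n\ge3$, because $q>(n-1)/2$. Gauss-Bonnet BH of every mass are thus stable in every dimension $D\ge7$, as the numerical work of Ref.~\cite{KZ08} indicated.

We turn next to the cooling BH, and no longer assume that the BH is ghost-free. The energy (\ref{E}) can be integrated in closed form on the functions $\phi=b_1+b_2/r$, whatever the couplings. Write $E=E_{11}b_1^2+2E_{12}b_1b_2+E_{22}b_2^2$ and $\lambda=2(L-1)$, so that $B(\infty)=1/\lambda$. Then
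\begin{equation}
E_{11}=-L\!\int\! rB''dr=L\Big(r_0B'+\frac{GB}{\lambda}\Big),\qquad E_{12}=-L\!\int\! B''dr=LB',
\end{equation}
where functions outside integrals are evaluated at $r_0$. For the remaining entry we use $[(f-L)/r^2]'=A/r^3$, which follows from Eq.~(\ref{AB}), together with $AB=1$:
\begin{align}
E_{22}&=\frac{LB'}{r_0}+\int\frac{f-L}{r^2}\,B'\,dr\nonumber\\
&=\frac{LB'}{r_0}+\frac{(L-f)B}{r_0^2}-\frac1{2r_0^2}
=\frac{1}{r_0}\Big(LB'-\frac12f'B\Big).
\end{align}

If the BH is not ghost-free, then $B'(r_0)=0$, and Eq.~(\ref{fp}) gives $E_{22}<0$ for every $\ell\ge2$. This case includes all BH with $T=0$. If it is ghost-free, then $r_0=x$ and
\begin{equation}
E_{11}E_{22}-E_{12}^2=\frac{LB}{2\lambda x}\Big[B'\,(2LG-\lambda xf')-f'GB\Big].
\end{equation}
At the horizon $2LG-\lambda xf'=2A$, so the bracket equals $-B(2G'+f'G)$. Comparison with Eq.~(\ref{dT}) yields
\begin{equation}\label{det}
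\boxed{\;E_{11}E_{22}-E_{12}^2=-\frac{\pi LG}{(L-1)A^2}\,\frac{dT}{dx}\;}
\end{equation}
The sign of this determinant does not depend on $\ell$. When $dT/dx>0$ it is negative, and some choice of $b_1,b_2$ has negative energy.

When $dT/dx=0$, some non-zero choice has $E=0$. If $E$ were non-negative, this function would minimize it and would satisfy the Euler-Lagrange equation
\begin{equation}
\big[Lb_1r+(L-f)b_2\big]B''=b_2f'B' .
\end{equation}
At large $r$ we have $f'B'/B''\to0$, which forces $b_1=0$ and then $(L-1)b_2=0$, a contradiction. We have thus proved ($iii$): \emph{a BH with positive or divergent heat capacity, with zero temperature, or which is not ghost-free, is unstable in every scalar-type multipole $\ell\ge2$.} Ref.~\cite{GRRT} established the large-$\ell$ version of this statement. The extension to all $\ell$ shows that discarding high multipoles cannot rescue these BH.

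One might still hope that the instability becomes slow as $T\to0$. To examine this, take $n$ odd, $p=(n+3)/2$, all $a_k\ge0$ and $a_p>0$. Eq.~(\ref{W}) becomes
\begin{equation}\label{odd}
\sum_{k=1}^p a_k(1-f)^k\,r^{2(p-k)}=\frac mc ,
\end{equation}
and a horizon exists for $m>m_c=c\,a_p$. Suppose that the BH of all masses are ghost-free, so that the largest scalar growth rate $\Gamma_\ell$ is unambiguous. The sign of $G'$ depends only on $\psi$, so $G'<0$ for all $r>0$ at $m=m_c$ as well.

In that limiting geometry $f$ is analytic in $r^2$ near the origin, with
\begin{equation}
f=\kappa r^2+O(r^4),\qquad \kappa=\frac{a_{p-1}}{p\,a_p}.
\end{equation}
Here $\kappa>0$, since $f'/r$ is positive and decreasing. The $r^2$ term drops out of $G$, so $B'\propto r^d[1+O(r^2)]$ with $d\ge3$. As $r\to0$ we then have $r_*\to-\infty$, while the scalar potential tends to the constant $-dL\kappa$. For any $\epsilon>0$, a sufficiently broad, compactly supported function in this region has Rayleigh quotient below $-3L\kappa+\epsilon$. The same function of $r$ can be used for $m$ slightly above $m_c$, because $x\to0$ and both $f$ and $V$ converge uniformly on its support. Therefore
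\begin{equation}\label{rate}
\liminf_{m\to m_c}\Gamma_\ell^2\ \ge\ \frac{6\,\ell(\ell+n+1)}{(n+2)(n+3)}\,\frac{a_{p-1}}{a_p}.
\end{equation}
The Hawking lifetime diverges in this limit, but the e-folding time of the quadrupole remains bounded.

\section{The Collider Threshold for Stable BH}

We now take all couplings to be non-negative, as in Ref.~\cite{Rizzo}, so that $m$ increases with $x$. Eq.~(\ref{Gp}) and $r\psi'=-F$ give
\begin{equation}
-\frac{rG'}{G}=\frac{K}{W_\psi^2},\qquad \frac{r^2G''}{G}=\frac{J}{W_\psi^4},\qquad \frac{r^2H''}{H}=\frac{2K^2-J}{W_\psi^4},
\end{equation}
where
\begin{align}
K&=(n+1)W_\psi^2-(n+3)WW_{\psi\psi},\nonumber\\
J&=3K^2-(2n+1)KW_\psi^2+(n+3)WW_\psi K_\psi
\end{align}
are the polynomials of the large-$\ell$ analysis \cite{TS,KZ17}. They do not involve the mass.

The inequalities $0\le J\le2K^2$ hold strictly at $\psi=0$. Let $[0,\psi_s]$ be the largest interval on which they hold. The exterior of a BH covers $0<\psi<x^{-2}$, so Eq.~(\ref{crit}) says that \emph{a BH is stable if and only if}
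\begin{equation}\label{ms}
m\ge m_s=c\,\psi_s^{-(n+3)/2}\,W(\psi_s).
\end{equation}
If the inequalities never fail, every BH is stable. Instability below $m_s$ follows from earlier work. Stability at and above $m_s$, which makes this the exact threshold, follows from Eq.~(\ref{Q}).

For odd $n$ and $a_p>0$ there is a gap between $m_c$ and $m_s$ that no choice of couplings can close. To see this, regard $\pi_j=c\,a_{p-j}x^{2j}/m$, for $j=0,\dots,p-1$, as probabilities. They sum to one by Eq.~(\ref{odd}), and $\pi_0=m_c/m$. At the horizon $G=2p/(p-\langle j\rangle)$, so that $2\pi xT=\langle j\rangle/(p-\langle j\rangle)$. Since $d\langle j\rangle/d\ln x=2(\langle j^2\rangle-\langle j\rangle^2)$, we find
\begin{equation}
\frac{d\ln T}{d\ln x}=\frac{p\,(2\langle j^2\rangle-\langle j\rangle)-(2p-1)\langle j\rangle^2}{\langle j\rangle\,(p-\langle j\rangle)} .
\end{equation}
Now $\langle j\rangle\le\langle j^2\rangle$, and $\langle j\rangle^2\le(1-\pi_0)\langle j^2\rangle$ by the Cauchy-Schwarz inequality. The numerator is therefore at least $\langle j^2\rangle[(2p-1)\pi_0-(p-1)]$. By ($iii$), every multipole is unstable throughout the range
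\begin{equation}\label{gap}
m_c<m\le\frac{2(n+2)}{n+1}\,m_c ,
\end{equation}
and in particular $m_s>2m_c$.

For $n=3$, the main example of Ref.~\cite{Rizzo}, we can find the best possible constant. (Ref.~\cite{GRRT} also considers this theory and finds that hyperbolicity requires masses well above the coupling scale.) Here $a_2=12\alpha$ and $a_3=24\beta>0$. Let $v=1+a_2\psi\ge1$ and $\tau=a_3\psi^2/v$. The variable $\tau$ increases with $\psi$, and at the horizon $m/m_c=1+1/\tau$. Substitution gives
\begin{align}
K/4={}&v^2-(1+3\tau)v+1,\nonumber\\
J/4={}&(8-24\tau-27\tau^2)v^4-(16+36\tau-81\tau^2-81\tau^3)v^3\nonumber\\
&+(3-54\tau-27\tau^2)v^2+(5-15\tau)v+5,\label{J3}\\
(2K^2-J)/4={}&\tau v^2\big[(24+27\tau)v^2-(12+81\tau+81\tau^2)v+69+99\tau\big]\nonumber\\
&+(21+33\tau)\,v(v-1)+3 .\nonumber
\end{align}
For $\tau\le1/3$ the square bracket is at least $24v^2-48v+69>0$, so the tensor condition holds. At $\tau_*=(2\sqrt{10}-4)/9\simeq0.258$ the $v^4$ term of $J$ vanishes, and $J/4<-18v^3-12v^2+2v+5<0$. Hence $\psi_s$ is the first sign change of $J$, it occurs at some $\tau<\tau_*$, and
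\begin{equation}\label{sharp}
m_s>\frac{10+3\sqrt{10}}{4}\,m_c\simeq4.87\,m_c\qquad(n=3).
\end{equation}

This constant is approached as $\beta/\alpha^2\to0$. Indeed, fix $\tau_1<\tau_*$. There is a $v_1$ such that $J>0$ whenever $\tau\le\tau_1$ and $v\ge v_1$. For $v\le v_1$, the quantity $\tau=(a_3/a_2^2)(v-1)^2/v$ tends to zero uniformly, and $J$ tends to $2(2v-1)^4-9(2v-1)^2+27>0$. The first sign change therefore eventually lies beyond $\tau_1$.

For the couplings used in Ref.~\cite{Rizzo} the gap is much wider. When $n=3$ and $\alpha=0$, Eq.~(\ref{J3}) reduces to $J/4=5-129\tau+27\tau^2+81\tau^3$. Its first positive root is $\tau\simeq0.03912$, so $m_s\simeq26.6\,m_c$ for any $\beta$. For $\beta=5\times10^{-4}$ and $\alpha=0.01$ or $0.02$, the first root lies at $a_2\psi_s\simeq0.1762$ or $0.3192$, respectively.

When $n=5$ and $\alpha=\beta=0$, we put $\xi=720\gamma\psi^3$ and find
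\begin{align}
J&=6\,(7-480\xi+720\xi^2+640\xi^3),\nonumber\\
2K^2-J&=6\,(5+288\xi+48\xi^2-640\xi^3).
\end{align}
The scalar condition fails first, at $\xi\simeq0.01492$, so that $m_s=(1+1/\xi)\,m_c\simeq68.0\,m_c$.

Table~1 collects these thresholds. It also lists the mass $m_T$ at which the temperature is largest, below which every multipole is unstable. For $n=3$ this mass follows from the root of $2x^6-a_2x^4-(18a_3-2a_2^2)x^2-3a_2a_3$. For the $n=5$ example it is $21m_c$.

\begin{table}[ht]
\centering
\begin{tabular}{cc|ccc|cc}
$n$&$\alpha$&$m_c$&$m_T$&$m_s$&$\hat\sigma(m_s)$&$\hat\sigma/\hat\sigma_{EH}$ at $m_s$\\ \hline
3&0&0.93&9.3&24.7&1.74&0.98\\
3&0.01&0.93&13.5&43.2&2.14&0.91\\
3&0.02&0.93&14.8&58.8&2.36&0.86\\
5&0&0.93&19.6&63.4&2.57&0.995
\end{tabular}
\caption{Thresholds for benchmark points of Ref.~\cite{Rizzo}, with $M_*=1$. The $n=3$ rows have $\beta=5\times10^{-4}$. The $n=5$ row has $\beta=0$ and $\gamma=1.14\times10^{-5}$.}
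\end{table}

If we retain the geometric estimate used in Refs.~\cite{DLGT,Rizzo}, the parton-level cross section for making a \emph{stable} BH is
\begin{equation}
\hat\sigma\simeq\pi x(m)^2\,\theta(m-m_s),\qquad m=\sqrt{\hat s}.
\end{equation}
It starts at the non-zero value $\pi/\psi_s$. The continuous rise from zero at $m_c$ lies entirely on the unstable part of the family. The ratio to the EH cross section at the same mass is $(W/\psi)^{-2/(n+1)}$, evaluated at the horizon, and it increases with $m$. For the points in Table~1, stable BH therefore have cross sections within $14\%$ of the EH value.

The LHC example of Ref.~\cite{Rizzo} uses the three $n=3$ points with $M_*=1.5$ TeV. A horizon first appears at $1.4$ TeV, whereas stable BH begin at about $37$, $65$ and $88$ TeV. In all three cases every BH lighter than $13.9$ TeV is unstable in all multipoles.

Finally, for $n=3$ we have $K=4[1+a_2\psi+(a_2^2-3a_3)\psi^2]$, so BH of all masses are ghost-free when $2\alpha^2\ge\beta$. The right side of Eq.~(\ref{rate}) is then $\ell(\ell+4)\alpha/(10\beta)$. At the point $\alpha=0.02$, the quadrupole of the proposed remnant has a limiting growth rate of at least $\sqrt{48}\,M_*\simeq6.9\,M_*$.

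\section{Conclusions}

We have obtained a complete mode stability criterion for the static, neutral, asymptotically flat BH of Lovelock gravity. The growing scalar-type modes are counted by the form (\ref{Q}), whose potential term does not depend on $\ell$. Their number cannot decrease with $\ell$, and a BH is stable exactly when $G=2-2f+rf'$ and $1/G$ are both convex outside the horizon. In the asymptotically flat case, the existing maps of large-$\ell$ instability are therefore complete stability diagrams.

The identity (\ref{det}) connects the heat capacity to each multipole separately. Any BH that cools as it radiates is unstable already at $\ell=2$, so no choice of Lovelock couplings yields a stable cold remnant of this kind. For non-negative couplings, stable BH begin at the mass $m_s$ of Eq.~(\ref{ms}). It exceeds $2m_c$ in every odd dimension and $4.87\,m_c$ for $n=3$.

These results are linear and classical, and they treat the Lovelock action as exact. If that action is only a truncation, as causality arguments suggest \cite{CEMZ}, further terms or states can matter once the Lovelock corrections become appreciable. We have not included rotation or charge, and the geometric cross section remains an assumption. The end point of the instability, and with it the outcome of collisions with $m_c<\sqrt{\hat s}<m_s$, is not determined here. Our analysis shows that it cannot be a stable static, spherical BH of this theory.

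\begin{thebibliography}{99}

\bibitem{ADD} N.~Arkani-Hamed, S.~Dimopoulos and G.~Dvali, Phys. Lett. B {\bf 429}, 263 (1998).

\bibitem{DLGT} S.~Dimopoulos and G.~Landsberg, Phys. Rev. Lett. {\bf 87}, 161602 (2001); S.~B.~Giddings and S.~Thomas, Phys. Rev. D {\bf 65}, 056010 (2002).

\bibitem{Lovelock} D.~Lovelock, J. Math. Phys. {\bf 12}, 498 (1971).

\bibitem{Rizzo} T.~G.~Rizzo, JHEP {\bf 0506}, 079 (2005), arXiv:hep-ph/0503163; see also arXiv:hep-ph/0601029.

\bibitem{DG} G.~Dotti and R.~J.~Gleiser, arXiv:gr-qc/0409005; R.~J.~Gleiser and G.~Dotti, arXiv:gr-qc/0510069; M.~Beroiz, G.~Dotti and R.~J.~Gleiser, arXiv:hep-th/0703074.

\bibitem{TS} T.~Takahashi and J.~Soda, arXiv:1008.1385; ``Catastrophic instability of small Lovelock black holes,'' arXiv:1008.1618.

\bibitem{CE} X.~O.~Camanho and J.~D.~Edelstein, ``Cosmic censorship in Lovelock theory,'' arXiv:1308.0304.

\bibitem{RTW} H.~S.~Reall, N.~Tanahashi and B.~Way, ``Causality and hyperbolicity of Lovelock theories,'' arXiv:1406.3379.

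\bibitem{KZ17} R.~A.~Konoplya and A.~Zhidenko, ``The portrait of eikonal instability in Lovelock theories,'' arXiv:1705.01656.

\bibitem{GRRT} R.~Gannouji, J.~Riffo Vald\'es, M.~Rozas-Rojas and L.~Tapia P\'erez, ``Penrose limit and the stability of Lovelock black holes,'' arXiv:2612.00277.

\bibitem{CKZ} M.~A.~Cuyubamba, R.~A.~Konoplya and A.~Zhidenko, arXiv:1604.03604.

\bibitem{IK} A.~Ishibashi and H.~Kodama, Prog. Theor. Phys. {\bf 110}, 901 (2003).

\bibitem{Alipour} M.~R.~Alipour, ``Linear mode stability of charged Gauss-Bonnet-AdS black holes along the triple line,'' arXiv:2612.43325.

\bibitem{KZ08} R.~A.~Konoplya and A.~Zhidenko, ``(In)stability of $D$-dimensional black holes in Gauss-Bonnet theory,'' arXiv:0802.0267.

\bibitem{BH} D.~G.~Boulware and S.~Deser, Phys. Rev. Lett. {\bf 55}, 2656 (1985); J.~T.~Wheeler, Nucl. Phys. B {\bf 273}, 732 (1986); R.~C.~Myers and J.~Z.~Simon, Phys. Rev. D {\bf 38}, 2434 (1988).

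\bibitem{Deift} P.~A.~Deift, ``Applications of a commutation formula,'' Duke Math. J. {\bf 45}, 267 (1978).

\bibitem{CEMZ} X.~O.~Camanho, J.~D.~Edelstein, J.~Maldacena and A.~Zhiboedov, arXiv:1407.5597.

\end{thebibliography}

\end{document}
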